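\documentclass[a4paper, 11pt]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\R}{\mathbf{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Illumination and two-distance sets]{Illumination and the cardinalities of
two-distance sets in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(k,d)$ be the largest size of a set with at most $k$ non-zero distances in a
$d$-dimensional normed space, the maximum being over all norms.
K.~J.~Swanepoel (1999) conjectured that $f(k,d)=(k+1)^d$, with equality only if the unit
ball is a parallelotope.
For $d\geq 3$ this was known only when $k=1$.
We settle the two-distance problem in all dimensions: $f(2,d)=3^d$, and the only extremal
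set is the grid in the maximum norm.
The previous upper bound was $4^d$.
The same method gives $f(3,d)\leq(9/2)^d$ and $f(k,d)\leq 2^{k^{o(1)}d}$ uniformly in $d$,
in place of $8^d$ and $2^{kd}$.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $K=-K$ is a convex body in $\R^d$, $\norm{\cdot}$ is the norm with unit ball
$K$, and $\mu$ is volume.
Sets are \emph{non-overlapping} if any two of them meet in a set of volume $0$.
We use the Brunn--Minkowski inequality in the following form \cite[Theorem~8.1.1]{BZ}.
If $A,B\subset\R^d$ are non-empty and compact, then
\[\mu(A+B)^{1/d}\geq\mu(A)^{1/d}+\mu(B)^{1/d},\]
and if both have positive volume and equality holds, they are homothetic convex bodies.
Taking $B=-A$ gives the isodiametric inequality
\begin{equation}\label{iso}
\mu(A)\leq\delta^d\mu(K)\quad\text{if $A$ has diameter at most $2\delta$.}
\end{equation}

\subsection{Sets with few distances}
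A \emph{$k$-distance set} is a set in which at most $k$ non-zero distances occur.
Let $f(k,d)$ be the largest size of such a set, over all norms on $\R^d$.
The grid $\{0,1,\dots,k\}^d$ in the maximum norm shows that $f(k,d)\geq(k+1)^d$.

\begin{conjecture}[Swanepoel \cite{Sw99}]\label{conj}
A $k$-distance set has at most $(k+1)^d$ points, and equality is possible only if $K$ is a
parallelotope.
\end{conjecture}

The case $k=1$ is a theorem of Petty \cite{Petty}, which rests on the work of Danzer and
Gr\"unbaum \cite{DG} on antipodal sets.
Swanepoel \cite{Sw99} proved the conjecture for $d=2$ and for parallelotopes, and showed
that $f(k,d)\leq 2^{kd}$.
For $k$ much larger than $d$ there is Polyanskii's bound $f(k,d)\leq k^{O(3^dd)}$
\cite{Pol}; see also \cite{NPS} and the survey \cite[\S 8]{Sw18}.
To our knowledge, $4^d$ has remained the best upper bound for two-distance sets in
dimension $d\geq3$.
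We prove the conjecture for $k=2$.

\begin{theorem}\label{thm1}
A two-distance set $S$ in a $d$-dimensional normed space has at most $3^d$ points.
Equality holds if and only if $K$ is a parallelotope and $S$ is a homothet of the set of
centres of the non-empty faces of $K$, including $K$ itself.
\end{theorem}

For $k\geq3$ we do not prove the conjecture.
For $k=3$ we obtain the conjectured inequality except in one case, in which the set is an
ultrametric space.

\begin{theorem}\label{thm2}
Let $S$ have non-zero distances $1<r<t$.
Then $\abs{S}\leq(9/2)^d$.
If $r\leq2$ or $t\leq 2r$, then $\abs{S}\leq4^d$.
\end{theorem}

A Cartesian power of a $k$-distance set is again a $k$-distance set in the
$\ell_\infty$-sum of the spaces, so $f(k,md)\geq f(k,d)^m$.
The inequality in Conjecture~\ref{conj} is therefore decided by the exponential growth rate
of $f(k,d)$ as $d\to\infty$ with $k$ fixed.
We show that this rate is subexponential in $k$.

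\begin{theorem}\label{thm3}
We have $f(k,d)\leq 2^{E(k)d}$ for all $d$, where $E(k)$ does not depend on $d$ and
$E(k)=\exp\bigl(O(\sqrt{\log k\log\log k})\bigr)$ as $k\to\infty$.
\end{theorem}

The table lists the resulting bounds on $\sup_d f(k,d)^{1/d}$.

\medskip
\begin{center}
\begin{tabular}{|c|c|c|c|} \hline
$k$ & lower bound & upper bound in \cite{Sw99} & new upper bound \\ \hline
$2$ & $3$ & $4$ & $3$ \\
$3$ & $4$ & $8$ & $9/2$ \\
large & $k+1$ & $2^k$ & $2^{k^{o(1)}}$ \\ \hline
\end{tabular}
\end{center}

\subsection{Illumination and magnification}
A light source at $p$ \emph{illuminates} a boundary point $v$ of $K$ if the ray
$\{v+\beta(v-p):\beta>0\}$ meets the interior of $K$.
Swanepoel \cite{Sw05} bounded the degrees in Steiner minimal trees by observing that a light
source gives one perturbation which shortens all the edges that it illuminates, and by then
counting with a covering by homothets.

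Our argument shows a similar link between illumination and perturbation, in the opposite sense.
A source inside $K$ illuminates nothing, so moving away from it never shortens a boundary
vector, however far we move.
Now suppose that a set splits into small clusters, and that all distances between two given
clusters are equal.
Then each difference vector between these clusters is such a source for all the others.
We may therefore magnify all clusters at once, until they are as large as the whole set,
without bringing any two of them closer.
Magnifying a cluster about a fixed centre loses too much, because its radius can be almost
as large as its diameter.
We magnify it about all its points instead, and recover the volume from the
Brunn--Minkowski inequality.
This gives the following estimate.

\begin{proposition}\label{prop}
Let $1\leq a\leq c$, $1\leq b\leq c$ and $s\geq0$.
Suppose that a finite set $S$ is partitioned into clusters such that
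\begin{enumerate}
\item the distance between distinct points of a cluster lies in $[1,a]$,
\item the distance between points of different clusters lies in $[b,c]$,
\item for any two different clusters, the distances from the points of one to the points of
the other differ by at most $s$.
\end{enumerate}
Then
\[\abs{S}\leq\bigl(1+\beta a+(1-\beta)c\bigr)^d,\quad\text{where }\beta=\frac{2(b-1)}{2b+s}.\]
In particular, if $s=0$ then $\abs{S}\leq(1+a+c/b-a/b)^d$.
\end{proposition}

With singleton clusters and $b=1$ this is the known bound $(1+c)^d$ for a set with distances
in $[1,c]$.
The bound $2^{kd}$ in \cite{Sw99} comes from applying that estimate to each scale and
multiplying the results.
In Proposition~\ref{prop} the ratios $a$ and $c/b$ of the two scales are added.

The division into clusters, and the use of Groemer's theorem for the equality case, follow
\cite{Sw99}.
The proof of Theorem~\ref{thm3} also borrows two familiar devices: adding up many scales in
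one copy of the space, as in Assouad's embedding theorem \cite{As}, and separating the heavy
from the light branches of a tree \cite{ST}.

\section{Proofs}
\begin{lemma}\label{lem1}
Let $\gamma,\beta_1,\dots,\beta_m\geq0$, and let $\norm{v_j}\leq\norm{v}+\delta_j$ for
$j=1,\dots,m$.
Then
\[\Bigl\lVert\gamma v+\sum_j\beta_j(v-v_j)\Bigr\rVert
\geq\gamma\norm{v}-\sum_j\beta_j\delta_j.\]
\end{lemma}
\begin{proof}
The left-hand side is at least $(\gamma+\sum_j\beta_j)\norm{v}-\sum_j\beta_j\norm{v_j}$.
\end{proof}

\begin{lemma}\label{lem2}
Let $C$ be a finite set with all non-zero distances at least $1$, and let
$\alpha,\beta\geq0$ with $\alpha+\beta\geq2$.
Then $\mu(\alpha C-\beta C+K)\geq\abs{C}\mu(K)$.
\end{lemma}
\begin{proof}
Put $\theta=\alpha/(\alpha+\beta)$.
The set in question is the sum of $\alpha C+\theta K$ and $-\beta C+(1-\theta)K$.
Since $\theta\leq\alpha/2$ and $1-\theta\leq\beta/2$, each summand is a union of $\abs{C}$
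non-overlapping balls.
Their volumes are thus $\abs{C}\theta^d\mu(K)$ and $\abs{C}(1-\theta)^d\mu(K)$, and the
Brunn--Minkowski inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Note that $0\leq\beta<1$.
Put $\alpha=2-\beta$ and
\[\gamma=\alpha-\beta=2(1-\beta)=\frac{2(s+2)}{2b+s},\]
so that $\gamma b-\beta s=2$.
For each cluster $C$ let $U(C)=\alpha C-\beta C+K$.
This is the union of the unit balls with centres $\alpha x-\beta x'$, where $x,x'\in C$.

Consider centres $p=\alpha x-\beta x'$ and $q=\alpha y-\beta y'$ coming from clusters $C$
and $C'$.
With $v=x-y$ and $v'=x'-y'$ we have
\[p-q=\gamma v+\beta(v-v')=\gamma(x-y)+\beta(x-x')-\beta(y-y').\]
If $C\neq C'$, then $\norm{v}\geq b$ and $\norm{v'}\leq\norm{v}+s$, so Lemma~\ref{lem1}
gives $\norm{p-q}\geq\gamma b-\beta s=2$.
The sets $U(C)$ are therefore non-overlapping, and by Lemma~\ref{lem2} their union $U$ has
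volume at least $\abs{S}\mu(K)$.

Whether or not $C=C'$, the second expression for $p-q$ gives
$\norm{p-q}\leq\gamma c+2\beta a$.
Hence $U$ has diameter at most $2\bigl(1+\beta a+(1-\beta)c\bigr)$, and \eqref{iso}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
After scaling, the non-zero distances of $S$ lie in $\{1,r\}$, where $r\geq1$.
If $r\leq2$, then $\abs{S}\leq(1+r)^d\leq3^d$.
If $r>2$, then $\norm{x-y}\leq1$ is an equivalence relation on $S$.
Applying Proposition~\ref{prop} to its classes, with $a=1$, $b=c=r$ and $s=0$, we obtain
\[\abs{S}\leq(3-1/r)^d<3^d.\]

Now let $\abs{S}=3^d$, so that $r=2$.
The set $A=S+\frac12K$ has volume $(3/2)^d\mu(K)$, and $A-A\subseteq3K$.
Thus equality holds in the Brunn--Minkowski inequality for $A$ and $-A$.
It follows that $A$ is a centrally symmetric convex body with $A-A=3K$.
After a translation, $A=\frac32K$, and then $S\subseteq K$.

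Let $e$ be an extreme point of $K$.
Since $\frac32e\in A$, we have $e=\frac23x+\frac13w$ for some $x\in S$ and $w\in K$.
This forces $x=e$, so all extreme points of $K$ belong to $S$.
Since the origin $o$ lies in $A$, some $z\in S$ has $\norm{z}\leq\frac12$.
Its distance to any extreme point lies in $[\frac12,\frac32]$, and so equals $1$.
Taking the convex hull we get $K-z\subseteq K$, whence $z=o$.

The other points $y\in S$ now have norm $1$, and the sets $K+2y$ are $3^d-1$
non-overlapping translates of $K$ touching $K$.
By a theorem of Groemer \cite{Gr}, this number of touching translates occurs only for
parallelotopes.
We may therefore take $K=[-1,1]^d$.
The cubes $K+2y$, $y\in S$, tile $[-3,3]^d$.
A generic line parallel to a coordinate axis cuts them in intervals of length $2$ that tile
$[-3,3]$.
Hence every coordinate of every $y\in S$ is $-1$, $0$ or $1$, and $S=\{-1,0,1\}^d$.
Conversely, this set has $3^d$ points and two distances.
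\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $t\leq3$, then $\abs{S}\leq(1+t)^d\leq4^d$.
Assume that $t>3$.
In the first three cases below we apply Proposition~\ref{prop}.

\emph{Case 1: $r\leq2$ and $t>2r$.}
The relation $\norm{x-y}\leq r$ is an equivalence relation.
Its classes, with $a=r$, $b=c=t$ and $s=0$, give $\abs{S}^{1/d}\leq2+r\leq4$.

\emph{Case 2: $r+1<t\leq2r$.}
Take as clusters the components of the graph of unit distances.
Moving one of two points along an edge of this graph cannot change their distance from a
value at most $r$ to $t$, or back.
So the distance $t$ does not occur within a cluster, and the distances between two given
clusters all equal $r$ or all equal $t$.
Thus we may take $b=r$, $c=t$ and $s=0$.
If $r\leq2$, then $a=r$ gives $\abs{S}^{1/d}\leq r+t/r\leq4$.
If $r>2$, then the clusters have diameter at most $1$, and $a=1$ gives
$\abs{S}^{1/d}\leq2+t/r\leq4$.

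\emph{Case 3: $t\leq r+1$.}
Here $r>2$, so $\norm{x-y}\leq1$ is an equivalence relation.
Use its classes, with $a=1$, $b=r$, $c=t$ and $s=t-r\leq1$.
Then $(1-\beta)c=(s+2)t/(r+t)\leq3t/(r+t)<2$, and $\abs{S}^{1/d}<4$.

\emph{Case 4: $r>2$ and $t>2r$.}
Both $\norm{x-y}\leq1$ and $\norm{x-y}\leq r$ are equivalence relations.
Call their classes small and large, respectively.
Put $\beta=1-1/r$ and $\alpha=1+1/r$.
For a large class $W$ and $\alpha'\geq\alpha$, let $U_{\alpha'}(W)$ be the union of the sets
$\alpha'C-\beta C+K$ over the small classes $C\subseteq W$.
Since $(\alpha'-\beta)r\geq2$, Lemma~\ref{lem1} shows as before that these sets are
non-overlapping.
By Lemma~\ref{lem2}, $\mu(U_{\alpha'}(W))\geq\abs{W}\mu(K)$.
By the Brunn--Minkowski inequality, the same lower bound holds for the volume of
\[Z(W)=\tfrac12U_{\alpha+6/t}(W)-\tfrac12U_\alpha(W).\]
This set is the union of the unit balls with centres
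\[p=\frac3t\,x+\frac1r(x-y)+\frac\beta2(x-x')-\frac\beta2(y-y'),\]
where $x,x',y,y'\in W$ and $\norm{x-x'},\norm{y-y'}\leq1$.

Let $p$ and $\bar p$ be such centres for two different large classes.
The vectors $x-\bar x$, $y-\bar y$ and $x'-\bar x'$ all have norm $t$.
By Lemma~\ref{lem1}, the first three terms contribute to $p-\bar p$ a vector of norm at
least $3$.
The last terms contribute a vector of norm at most $\beta<1$.
Hence the sets $Z(W)$ are non-overlapping.
Any two centres are at distance at most $3+2(1+\beta)<7$, so the union of the $Z(W)$ has
diameter at most $9$.
Now \eqref{iso} gives $\abs{S}\leq(9/2)^d$.
\end{proof}

For the rest of the note $S$ is a $k$-distance set with $k\geq3$, $D$ is its set of
distances, including $0$, and $M=4k^2$.
A \emph{gap} is the interval between two consecutive elements of $D$.
For distinct $a,a'\in D$ let $g(a,a')$ be the length of a longest gap between them.
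Then
\begin{equation}\label{gap}
g(a,a')\leq\abs{a-a'}\leq k\,g(a,a'),
\end{equation}
and $g(a,a'')\leq\max\{g(a,a'),g(a',a'')\}$ for distinct $a,a',a''$.
Let $\lambda(a,a')$ be the multiple $j$ of $3$ for which
\[M^{j-1}\leq g(a,a')<M^{j+2}.\]
The values of $\lambda$ are called \emph{levels}.
Each is the level of a gap, so there are at most $k$ of them.
For $a\in D\setminus\{0\}$ write $l(a)=\lambda(0,a)$, and call $a$ \emph{central} if
\[M^{l(a)}\leq g(0,a)<M^{l(a)+1}.\]
Given a set $\Lambda$ of levels, say that $a'\in D$ \emph{obstructs} $a$ in $\Lambda$ if
$a'>a$, $\lambda(a,a')<l(a)$ and $\lambda(a,a')\in\Lambda$.

\begin{lemma}\label{lem3}
Let $T\subseteq S$, and let $\Lambda$ be a set of levels.
Then $T$ can be partitioned into at most $(2k)^{5d}$ parts with the following property.
If $a$ is central, $l(a)\in\Lambda$, and no distance occurring in $T$ obstructs $a$ in
$\Lambda$, then $a$ does not occur in any part.
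\end{lemma}
\begin{proof}
For $j\in\Lambda$, join two points of $T$ if their distance is less than $kM^{j+1}$.
Choose a point in each component of this graph, and let $z_j(x)$ be the point chosen in the
component of $x$.
Along a path from $z_j(x)$ to $x$, the distance from $z_j(x)$ crosses every gap below
$\norm{x-z_j(x)}$.
Each of these gaps is therefore shorter than $kM^{j+1}$, and
$\norm{x-z_j(x)}<k^2M^{j+1}$.
Define
\[u(x)=\sum_{j\in\Lambda}M^{-j}\bigl(x-z_j(x)\bigr).\]
Then $\norm{u(x)}\leq k^3M=4k^5$.

Let $a$ be as in the statement, let $l=l(a)$, and let $x,y\in T$ be such that $v=x-y$ has
norm $a$.
By \eqref{gap}, $M^l\leq a<kM^{l+1}$, so $z_j(x)=z_j(y)$ for all $j\in\Lambda$ with
$j\geq l$.
Writing $v_j=z_j(x)-z_j(y)$, we obtain
\[u(x)-u(y)=\gamma v+\sum_{j\in\Lambda,\ j<l}M^{-j}(v-v_j),\qquad\gamma\geq M^{-l}.\]
Suppose that $j\in\Lambda$, $j<l$ and $a':=\norm{v_j}>a$.
Then $a'-a<2k^2M^{j+1}<M^{j+2}$, so $\lambda(a,a')\leq j$.
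Since $a'$ occurs in $T$, it does not obstruct $a$, and so $\lambda(a,a')\neq j$.
Hence $g(a,a')<M^{j-1}$ and $a'-a<kM^{j-1}$.
Lemma~\ref{lem1} now gives
\[\norm{u(x)-u(y)}\geq1-k\cdot k/M=3/4.\]

Take a maximal subset of $4k^5K$ with all distances greater than $1/3$.
Comparing volumes, it has at most $(24k^5+1)^d\leq(2k)^{5d}$ points, and the translates of
$\frac13K$ centred at these points cover $4k^5K$.
Partition $T$ according to the first translate that contains $u(x)$.
As $2/3<3/4$, the points $x$ and $y$ lie in different parts.
\end{proof}

\begin{lemma}\label{lem4}
There exist sets of levels $\Lambda_1,\dots,\Lambda_R$, where $R$ depends only on $k$ and
$R=\exp\bigl(O(\sqrt{\log k\log\log k})\bigr)$, and an index $r(a)\in\{1,\dots,R\}$ for each
central distance $a$, such that $l(a)\in\Lambda_{r(a)}$, and every $a'$ that obstructs $a$ in
$\Lambda_{r(a)}$ is central and has $r(a')<r(a)$.
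\end{lemma}
\begin{proof}
Put $n=\lceil\log_2k\rceil$, $q=\lceil\sqrt{\log k/\log\log k}\,\rceil$ and
$\sigma=\lceil k^{1/q}\rceil$.
Number the levels in increasing order by $n$-digit binary numbers, with the digits in
positions $1,\dots,n$ from least to most significant.
For levels $j<l$, let $\kappa_l(j)$ be the highest position in which their numbers differ.
If $j'\leq j<l$, then $\kappa_l(j')\geq\kappa_l(j)$.

The \emph{block} of a central distance $a$ consists of $a$ and all $a'\in D$ with
$\lambda(a,a')<l(a)$.
It is an interval of $D$ not containing $0$, and each of its members $a'$ has
$g(0,a')=g(0,a)$.
So the members of a block are central and have a common level $l(a)$, and the blocks
partition the central distances.
Any distance obstructing $a$ lies in the block of $a$.

Fix a block, of level $l$.
We divide it into singletons in $q$ stages.
At the start of stage $s$ it has been divided into intervals of size at most
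$\sigma^{q-s+1}$.
During this stage an interval is \emph{heavy} if it has more than $\sigma^{q-s}$ elements,
and \emph{light} otherwise.
We cut heavy intervals in two at a longest gap until all intervals are light.
A cut is \emph{balanced} if both of its sides are heavy.
Each interval present at the start of the stage receives fewer than $\sigma$ balanced cuts,
since it cannot contain $\sigma$ disjoint heavy intervals.

For $a$ in the block, let $\ell_s(a)=\kappa_l(j)$, where $j$ is the level of the gap at
which the light interval containing $a$ was cut off in stage $s$.
If the interval containing $a$ was light from the start of the stage, let $\ell_s(a)=1$.
Put $\ell(a)=(\ell_1(a),\dots,\ell_q(a))$.
Let $H(a)$ be the set of levels of the balanced cuts made, in any stage, within the interval
that contains $a$ at the start of that stage.
Then $\abs{H(a)}\leq q\sigma$ and $l\notin H(a)$.

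We claim that if $a\neq a'$ lie in the block and $j=\lambda(a,a')$, then at least one of the
following holds:
\begin{enumerate}
\item $j\in H(a)$;
\item $\kappa_l(j)=\ell_s(a)$ for some $s$;
\item $\ell(a')$ precedes $\ell(a)$ lexicographically.
\end{enumerate}
Consider the cut that separates $a$ from $a'$, made in stage $s$, say.
It is made at a gap of length $g(a,a')$, and so of level $j$.
If the side containing $a$ is light, then (2) holds.
If both sides are heavy, then (1) holds.
Otherwise the side of $a'$ is light and that of $a$ is heavy.
Then $\ell_s(a')=\kappa_l(j)$.
Later cuts on the side of $a$ are made at gaps that are no longer, so
$\ell_s(a)\geq\kappa_l(j)$.
Equality gives (2).
Strict inequality gives (3), because $\ell(a)$ and $\ell(a')$ agree in their first $s-1$
coordinates.
This proves the claim.

Let $h=q\sigma+1$ and $m=\lceil eh\ln(2k)\rceil$.
Choose sets of levels $\Gamma_1,\dots,\Gamma_m$ at random, including each level in each set
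independently with probability $1/h$.
For a central distance $a$, the probability that $\Gamma_i$ contains $l(a)$ and misses $H(a)$
is at least $h^{-1}(1-1/h)^{h-1}\geq1/(eh)$.
Since $k\exp(-m/(eh))<1$, we may fix the sets so that for every central $a$ this happens for
some $i=i(a)$.

To each triple
$(\ell,\varepsilon,i)\in\{1,\dots,n\}^q\times\{0,1\}^q\times\{1,\dots,m\}$
associate the set of those $j\in\Gamma_i$ whose number has the digit $\varepsilon_s$ in
position $\ell_s$ for all $s$.
List these sets as $\Lambda_1,\dots,\Lambda_R$ in such a way that $\ell$ is
lexicographically non-decreasing.
Then $R=(2n)^qm$, which is of the stated order.
Let $r(a)$ be the index of the triple $(\ell(a),\varepsilon,i(a))$, where $\varepsilon_s$ is
the digit of the number of $l(a)$ in position $\ell_s(a)$.
Then $l(a)\in\Lambda_{r(a)}$.

Finally, let $a'$ obstruct $a$ in $\Lambda_{r(a)}$, and let $j=\lambda(a,a')$.
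Since $j\in\Gamma_{i(a)}$, alternative (1) fails.
Since the numbers of $j$ and $l(a)$ agree in all positions $\ell_s(a)$, alternative (2)
fails.
So (3) holds, and $r(a')<r(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $\Lambda_1,\dots,\Lambda_R$ from Lemma~\ref{lem4}.
Starting from the trivial partition of $S$, for $r=1,\dots,R$ refine each current part by
Lemma~\ref{lem3} with $\Lambda=\Lambda_r$.
We show by induction that after step $r$ no part contains a central distance $a$ with
$r(a)\leq r$.
Indeed, if $r(a)=r$, then every distance that obstructs $a$ in $\Lambda_r$ has been removed
from all parts in an earlier step, so step $r$ removes $a$.
We end with a partition of $S$ into at most $(2k)^{5Rd}$ parts in which no central distance
occurs.

A distance $a$ is central exactly when $\lfloor\log_Mg(0,a)\rfloor$ is a multiple of $3$.
So every non-zero distance becomes central in one of the sets $S$, $MS$ and $M^2S$.
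The common refinement of the three corresponding partitions of $S$ consists of singletons.
Therefore $\abs{S}\leq(2k)^{15Rd}$, and we may take $E(k)=15R\log_2(2k)$.
\end{proof}

\end{document}
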